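\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}

\title{On the Red-Blue Set Cover Problem for Disks of Arbitrary Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study red-blue set cover for geometric shapes of arbitrary sizes. The
  input is a set of red and blue points and a family of shapes. The task is
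  to select shapes that cover every blue point and as few red points as
  possible. In the plane, good approximations were known for unit squares
  and unit disks, while for squares or disks of arbitrary sizes the best
  ratio was the polynomial one that holds for all set systems. We give a
  polynomial time $O(\log \opt)$ approximation for disks, pseudo-disks, and
  halfspaces in three dimensions, where $\opt$ is the number of red points
  in an optimal cover. This matches the integrality gap of the linear
  program that we round. We also give a $(1+\eps)$ approximation in
  quasi-polynomial time for disks, for squares, and for homothets of any
  convex body. Hence these problems are not APX-hard, unless NP has
  quasi-polynomial time algorithms.
\end{abstract}

\section{Introduction}

In the \emph{red-blue set cover} problem we are given a set $R$ of red
elements, a set $B$ of blue elements, and a family $\F$ of subsets of
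$R\cup B$. A \emph{cover} is a subfamily of $\F$ whose union contains $B$,
and we seek a cover whose union has the fewest red elements. In the weighted
version, one minimizes the total weight of these elements. Carr et
al.~\cite{CDKM} introduced the problem with data mining in mind: a cover is a
disjunction that accepts all the positive examples, and its cost is the
number of false positives. Ordinary set cover is the special case in which
each set has a red element of its own. In general, a red element is paid for
only once, however many chosen sets contain it, and this makes the problem
much harder. It is NP-hard to approximate within $2^{\log^{1-\eps} m}$, where
$m=|\F|$ \cite{CDKM,DS04}. Chlamt\'a\v{c}, Makarychev and
Vakilian~\cite{CMV} obtained an $\widetilde{O}(m^{1/3})$ approximation, and
showed that the Dense-vs-Random conjecture for hypergraphs rules out a ratio
of $m^{1/4-\eps}$, up to logarithmic factors.

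In the geometric version the elements are points and the sets are shapes.
When the cost is a sum over the chosen shapes, shapes of arbitrary sizes are
well understood. Weighted set cover by disks has a constant factor
approximation, due to Varadarajan~\cite{Var} and Chan et al.~\cite{CGKS}, and
a quasi-polynomial time approximation scheme (QPTAS), due to Mustafa, Raman
and Ray~\cite{MRR}. These algorithms do not handle the red-blue objective.
If each disk is charged for all the red points it contains, the resulting
cost can exceed the true one by a polynomial factor.

Much less is known for the red-blue objective. Chan and Hu~\cite{CH} proved
that the problem is NP-hard for unit squares, and gave a PTAS for that case.
Madireddy and Mudgal~\cite{MM} gave a constant factor approximation for unit
disks. Intervals and quadrants can be handled exactly, and axis-parallel
rectangles are APX-hard \cite{MNP,AA}. This leaves open the basic case of
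disks, or squares, of arbitrary sizes. To our knowledge, no ratio better
than that for general set systems was known for them, and it was not known
whether they are APX-hard.

\paragraph{Our results.}
Let $n=|R|+|B|+|\F|$, and let $f\le\opt$ be the value of the linear program
(LP) of Section~\ref{sec:lp}. We prove the following.
\begin{itemize}
\item An $O(\log f)$ approximation in polynomial time for disks,
  pseudo-disks, non-piercing regions, and halfspaces in $\Reals^3$. For
  weighted red points the ratio is $O(\log n)$ (Theorem~\ref{thm:log}).

\item A matching $\Omega(\log n)$ lower bound on the integrality gap of this
  LP, for disks and unit weights (Theorem~\ref{thm:gap}).

\item A $(1+\eps)$ approximation in time $n^{(\log n/\eps)^{O(1)}}$, with
  arbitrary weights, for homothets of a convex body in the plane and for
  lower halfspaces in $\Reals^3$ (Theorem~\ref{thm:qptas}).
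\end{itemize}
The first and third results also hold for the hitting set version with
disks. We do not obtain a constant ratio in polynomial time.

For the first result we take the large variables of the LP outright, and
control the residual instance by counting shallow configurations. Chekuri,
Clarkson and Har-Peled~\cite{CCH} used this scheme for geometric multi-cover.
Our main step is to show that once the large variables are gone, sharing red
points no longer helps much, so the residual instance can be treated as an
ordinary weighted set cover. The proof combines the sampling method of
Clarkson and Shor~\cite{CS} with an orientation argument of the kind that
Bansal and Umboh~\cite{BU} used for dominating sets. The approximation scheme
uses the balanced cheap cuts of Adamaszek, Har-Peled and Wiese~\cite{AHW}, as
does \cite{MRR}. There, the objects being cut are input shapes. Here the cost
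is carried by the red points, so we cut a family of trees, one for each
covered red point. These trees depend on the unknown optimal cover and can
have many vertices.

\section{Preliminaries}

\subsection{Problem statement and notation}

An instance consists of a set system $(R\cup B,\F)$ and a weight $w_r\ge 0$
for each $r\in R$. The members of $\F$ are called \emph{ranges}, and we
assume that every blue point lies in some range. For a set $A$, let $w(A)$ be
the total weight of the red points in $A$. The \emph{cost} of
$\C\subseteq\F$ is $\cost(\C)=w(\bigcup\C)$. We write $\opt(B',w')$ for the
least cost, under weights $w'$, of covering $B'\subseteq B$. The \emph{dual}
set system has ground set $\F$, and has one range $\{D\in\F \mid v\in D\}$
for each point $v$.

\begin{defn}
  For a subset $S$ of the ground set, the \emph{Delaunay graph} of $S$ has
  vertex set $S$, and has an edge $uv$ whenever $D\cap S=\{u,v\}$ for some
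  range $D$. For $c\ge 1$, the set system is \emph{$c$-sparse} if the
  Delaunay graph of every $S$ has at most $c|S|$ edges.
\end{defn}

Points and disks form a $3$-sparse system, and so does its dual, since the
graphs in question are planar. Section~\ref{sec:apps} gives further examples.

\begin{observation}\label{obs:orient}
  In a $c$-sparse system, the edges of any Delaunay graph can be oriented so
  that all out-degrees are at most $2c$.
\end{observation}

Indeed, the subgraph induced on $S'\subseteq S$ is contained in the Delaunay
graph of $S'$, so it has a vertex of degree at most $2c$. Remove such
vertices one at a time, directing their remaining edges away from them.

\subsection{LP relaxation}\label{sec:lp}

The LP has a variable $z_r$ for each red point, and a variable $x_{b,D}$ for
each blue point $b$ and each range $D$ containing it:
\begin{align*}
  \min\quad & \sum_{r\in R} w_r z_r\\
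  \text{subject to}\quad & \sum_{D:\, b\in D} x_{b,D}=1
     && \forall b\in B,\\
  & \sum_{D:\, b,r\in D} x_{b,D}\le z_r && \forall b\in B,\ r\in R,\\
  & x,z\ge 0.
\end{align*}
Relaxations of this kind go back to \cite{CDKM}. One can think of each blue
point as picking a random range that contains it, with $z_r$ bounding the
probability that this range contains $r$. A cover gives a feasible solution
in which each blue point picks one fixed range. Hence the optimal value $f$
is at most $\opt$.

\subsection{Counting and rounding in sparse set systems}

We need two standard consequences of sparsity; see \cite{CS,ADEP} for similar
arguments.

\begin{lemma}\label{lem:pairs}
  Give each point $v$ of a $c$-sparse system a mass $a_v\ge0$, and let $A$ be
  the total mass. Let $\G$ be a family of ranges, each of mass at most $t$,
  where $t>0$. Then $\sum a_ua_v\le 4ctA$, where the sum is over the
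  unordered pairs of distinct points that lie in a common range of $\G$.
\end{lemma}

\begin{proof}
  Put each point $v$ of $\bigcup\G$ in a sample $S$ independently with
  probability $p_v=a_v/(2t)$. The probabilities within a range of $\G$ sum to
  at most $1/2$. So a pair $u,v$ in such a range is a Delaunay edge of $S$
  with probability at least $p_up_v/2$. Therefore
  $\sum p_up_v/2\le c\,\Ex[|S|]\le cA/(2t)$.
\end{proof}

Chan et al.~\cite{CGKS} proved the following. Suppose that for every
subfamily $\F'$ of the ranges and every $k$, the number of distinct sets
$\{D\in\F'\mid v\in D\}$ of size at most $k$ is $O(|\F'|k^{O(1)})$. Then, for
any nonnegative prices on the ranges, one can find in polynomial time a set
cover whose total price is $O(1)$ times that of the best fractional set
cover.

\begin{lemma}\label{lem:round}
  Suppose that the dual system is $c$-sparse, for a constant $c$. Given
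  $B'\subseteq B$, a subfamily of $\F$ that covers $B'$, and nonnegative
  prices on this subfamily, one can select from it in polynomial time a cover
  of $B'$ whose total price is $O(1)$ times the fractional optimum.
\end{lemma}

\begin{proof}
  We check the above condition. Call the nonempty sets to be counted
  \emph{small}, and join two members of $\F'$ if they lie in a common small
  set. By Lemma~\ref{lem:pairs} with unit masses, any $m'$ members of $\F'$
  span at most $4ckm'$ edges. So $\F'$ can be ordered in such a way that each
  member has at most $8ck$ later neighbors. A small set consists of its first
  member and some later neighbors of that member. A shattered set has a
  complete Delaunay graph, so the VC dimension of the dual system is at most
  $2c+1$. By Sauer's lemma, at most $(8ck+1)^{2c+1}$ small sets have the same
  first member.
\end{proof}

\section{Red-blue cover in sparse set systems}

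This section is devoted to the following theorem and to its tightness.

\begin{theorem}\label{thm:log}
  Consider an instance whose set system and dual system are both $c$-sparse,
  for a constant $c$. One can compute in polynomial time a cover of cost
  $O(f\log n)$. If all the weights are $1$, the cost is $O(f\log(f+2))$.
\end{theorem}

\subsection{Rounding the LP}

\paragraph{Geometric intuition.}
Suppose that each disk contains exactly one red point and one blue point.
The disks are then the edges of a planar bipartite graph. Pay for the red
points with $z_r>1/12$, and remove the blue points that can now be covered
for free. Orient the graph with out-degrees at most $6$. Each remaining blue
point puts LP weight at most $1/2$ on its outgoing edges, so it can give them
up, at the price of doubling the weight of its other edges. Now each red
point is used only by its at most $6$ out-neighbors. So we lose only a
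constant factor if we charge for it every time it is used.

In general a disk contains many points of both colors. We recover the picture
above by sampling the red points according to their weights, and the blue
points according to an optimal dual solution of the set cover LP. A single
sampling rate works for all the disks of roughly the same weight. The
logarithmic factor is the number of rates that are needed.

\paragraph{The algorithm.}
Solve the LP. For each blue point $b$ we have
\begin{equation}\label{eq:avg}
  \sum_{D\ni b}x_{b,D}\,w(D)=\sum_r w_r\sum_{D\ni b,r}x_{b,D}\le f .
\end{equation}
If $f=0$, the ranges of weight zero thus form a cover, and we are done.
Otherwise, set $W=2f$ and discard the ranges of weight more than $W$. By
\eqref{eq:avg}, each blue point keeps at least half of its LP weight. Rescale
its variables to sum to $1$, and double $z$. We now have a feasible solution
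$(x,z)$ of value at most $W$, and every range has weight at most $W$.

Let $N=n$ in the weighted case. For unit weights let $N=W$; here $W\ge2$,
because some blue point lies only in ranges of weight at least $1$. Set
\[
  L=\lceil\log_2 (2N)\rceil,\qquad \tau=W/2^L,\qquad \beta=1/(64cL).
\]
The algorithm proceeds as follows.
\begin{enumerate}
\item Let $Z=\{r\in R\mid z_r>\beta\}$. Let $w'$ be the \emph{residual
    weight}, which is zero on $Z$ and agrees with $w$ elsewhere.
\item Let $\C_0$ consist of all the ranges with $w'(D)\le\tau$. Let $B'$ be
  the set of blue points that they do not cover.
\item Use Lemma~\ref{lem:round} to compute a cover $\C_1$ of $B'$, where the
  price of a range $D$ is $w'(D)$. Return $\C_0\cup\C_1$.
\end{enumerate}

The last step ignores all sharing of red points. The next lemma shows that we
can afford this.

\begin{lemma}\label{lem:key}
  With prices $w'(D)$, there is a fractional set cover of $B'$ of total price
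  at most $64cLW$.
\end{lemma}

\begin{proof}
  Let $y_b\ge0$, for $b\in B'$, satisfy $\sum_{b\in D\cap B'}y_b\le w'(D)$
  for every range $D$, and let $Y=\sum_b y_b$. By LP duality, it is enough to
  show that $Y\le64cLW$.

  For $j=0,\dots,L-1$, let $\F_j$ be the family of ranges with
  $W/2^{j+1}<w'(D)\le W/2^j$. For $b\in B'$, let $m_j(b)$ be the sum of
  $x_{b,D}$ over the ranges $D\in\F_j$ containing $b$. Every range containing
  $b$ has residual weight in $(\tau,W]$, so $\sum_j m_j(b)=1$.

  Fix $j$, and let $t=W/2^j$ and $R'=R\setminus Z$. Form a sample
  $S\subseteq B'\cup R'$ as follows. A point that lies in no range of $\F_j$
  is not sampled. The others are sampled independently, with probability
  $p_b=y_b/(4t)$ for a blue point and $p_r=w_r/(4t)$ for a red point. Within
  a range $D\in\F_j$ these probabilities sum to at most
  $2w'(D)/(4t)\le1/2$. Hence, for $b\in D\cap B'$ and $r\in D\cap R'$,
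  \begin{equation}\label{eq:isolate}
    \Pr\bigl[D\cap S=\{b,r\}\bigr]\ge p_bp_r/2 .
  \end{equation}
  For a blue point $b$ and a red point $r$ of $S$, define
  \[
    \omega(b,r)=\sum_{D\in\F_j:\ D\cap S=\{b,r\}}x_{b,D},
  \]
  and let $\Omega$ be the sum of $\omega(b,r)$ over all such pairs. We
  estimate $\Ex[\Omega]$ in two ways.

  By \eqref{eq:isolate}, and since
  $\sum_{r\in D\cap R'}p_r=w'(D)/(4t)\ge1/8$ for $D\in\F_j$,
  \[
    \Ex[\Omega]\ \ge\ \sum_{b\in B'}\ \sum_{D\in\F_j:\,b\in D}
      x_{b,D}\cdot\frac{y_b}{4t}\cdot\frac1{16}
    \ =\ \frac1{64t}\sum_{b\in B'}y_b\,m_j(b).
  \]
  On the other hand, $\omega(b,r)$ is nonzero only if $br$ is an edge of the
  Delaunay graph of $S$. The LP constraints give
  $\omega(b,r)\le z_r\le\beta$. Orient the graph as in
  Observation~\ref{obs:orient}. Bound $\omega$ by $z_r$ on the edges leaving
  a red point $r$, and by $\beta$ on the edges leaving a blue point. Then
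  \[
    \Ex[\Omega]\ \le\ 2c\,\Ex\Bigl[\sum_{r\in S\cap R'}z_r
        +\beta\,|S\cap B'|\Bigr]
    \ \le\ \frac{c}{2t}\,(W+\beta Y).
  \]
  The two estimates give $\sum_b y_b\,m_j(b)\le32c(W+\beta Y)$. Summing over
  the $L$ values of $j$, we get $Y\le32cLW+Y/2$, as required.
\end{proof}

We can now bound the cost of the output. The set $Z$ has weight at most
$W/\beta=64cLW$. Every red point covered by $\C_0$ has residual weight at
most $\tau\le W/(2N)$. In the weighted case these residual weights sum to at
most $W/2$. For unit weights they are all zero, as $\tau\le1/2$. Finally, the
residual weight covered by $\C_1$ is at most $\sum_{D\in\C_1}w'(D)$, which is
$O(LW)$ by Lemmas~\ref{lem:round} and~\ref{lem:key}. The total is $O(Lf)$,
and Theorem~\ref{thm:log} follows.

\subsection{The integrality gap for disks}

In the following instance, the LP uses the same red points to serve the blue
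points of many different scales. An actual cover cannot do so.

\begin{theorem}\label{thm:gap}
  There are arbitrarily large instances with disks and unit weights for which
  $\opt=\Omega(f\log n)$.
\end{theorem}

\begin{proof}
  Let $k\ge2$ be a power of two, and let $N=k2^{k-1}$. The red points are
  $(i-1/2,0)$, for $i=1,\dots,N$. For each of the $k$ \emph{heights}
  $t=k,2k,4k,\dots,N$, split the segment $[0,N]$ of the $x$-axis into
  intervals of length $t$. For each such interval $I$, place a blue point
  $b_I$ at height $t$ above its midpoint. Split $I$ further into $k$
  intervals of length $t/k$. For each of these intervals $J$, add the disk
  $D_J$ that is centered at height $t$ above the midpoint of $J$ and has the
  endpoints of $J$ on its boundary. Then $n=O(N)$, and so $k=\Theta(\log n)$.

  The disk $D_J$ contains exactly the red points of $J$. It also contains
  $b_I$, since its radius exceeds $t$. Let each $b_I$ put weight $1/k$ on
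  each of its $k$ disks, and let $z_r=1/k$ for all $r$. This is feasible, so
  $f\le N/k$.

  Now consider a cover. The intervals of its disks are dyadic, so the maximal
  ones have disjoint interiors, and the cost is the sum of their lengths.
  Give each blue point a \emph{value} equal to its height. The total value is
  $kN$. We claim that if $J$ has length $\ell$, then the disks $D_{J'}$ with
  $J'\subseteq J$ together cover blue points of value at most $19k\ell$. This
  implies that the cost is at least $N/19\ge kf/19$.

  To prove the claim, let $t=k\ell$. Suppose that $D_{J'}$ has center
  $(u,t')$ and contains a blue point $(v,h)$. Then $t'\le t$ and
  \[
    (v-u)^2\le |J'|^2/4+2t'h-h^2 ,
  \]
  so $v$ is within distance $\sqrt{2th}$ of $J$. The disk lies below height
  $3t$, and heights are powers of two, so $h\le2t$. The blue points of height
  $h$ are spaced $h$ apart. Hence those that are covered have value at most
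  $\ell+2\sqrt{2th}+h$. Summing over the at most $k$ heights $h\le 2t$ gives
  at most
  \[
    k\ell+\frac{4t}{1-2^{-1/2}}+4t\le19k\ell .\qedhere
  \]
\end{proof}

\section{An approximation scheme for disks and other shapes}

In this section an instance is \emph{geometric} if it is of one of the
following two kinds.
\begin{itemize}
\item[(H)] The points lie in the plane, and the ranges are positive homothets
  of a fixed convex body, such as disks or axis-parallel squares.
\item[(L)] The points lie in $\Reals^3$, and each range $D$ is the closed
  halfspace below the graph of an affine function
  $\ell_D:\Reals^2\to\Reals$.
\end{itemize}
In case (L), when we treat a red or blue point as a point of the plane, we
mean its vertical projection. Geometric instances are $c$-sparse for an
absolute constant $c$; see Section~\ref{sec:apps}.

We will show that, after paying for a few ranges, one can split the blue
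points along a few lines so that the two parts share little red weight.

\subsection{Drawing a cover}

A \emph{short tree} is a rooted tree drawn in the plane with straight edges
and no crossings, in which the path from any point to the root consists of at
most two line segments. A single point is a short tree.

\begin{lemma}\label{lem:draw}
  Let $\C$ be a cover of a geometric instance. One can choose a range
  $D_b\in\C$ containing $b$ for each blue point $b$, and a short tree $K_r$
  with $O(n)$ vertices for each red point $r\in\bigcup\C$, such that:
  \begin{itemize}
  \item[(i)] if $r\in D_b$, then $b$ lies on $K_r$;
  \item[(ii)] if $K_r$ and $K_{r'}$ intersect, then some range of $\C$
    contains both $r$ and $r'$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We assign to each point $q$ of the plane an \emph{owner} $D_q\in\C$, in such
  a way that every covered red or blue point belongs to its owner. We then
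  draw $K_r$, rooted at $r$, inside the set $U_r=\{q\mid r\in D_q\}$. This
  gives (ii), since the owner of a common point of the two trees contains $r$
  and $r'$. Ties between owners are broken by a fixed order of $\C$.

  In case (L), the owner of $q$ is the range maximizing $\ell_D(q)$. Let
  $K_r$ be the union of $\{r\}$ and the segments $br$, over all blue points
  $b$ with $r\in D_b$. Let $q$ be an interior point of such a segment. The
  affine function $\ell_{D_q}-\ell_{D_b}$ is at most $0$ at $b$ and at least
  $0$ at $q$. So it is at least $0$ at $r$, and $r\in D_q$. Thus
  $K_r\subseteq U_r$.

  In case (H), put the origin in the interior of the convex body, and let
  $\|\cdot\|$ be its gauge function. Each range has the form
  $D=\{q\mid\phi_D(q)\le0\}$, where $\phi_D(q)=\|q-o_D\|-\rho_D$. The owner
  of $q$ is the range minimizing $\phi_D(q)$. The triangle inequality gives
  two facts.
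  \begin{itemize}
  \item If $D$ owns $q$, then it owns the whole segment $qo_D$. Indeed, on
    moving from $q$ towards $o_D$, no function $\phi_{D'}$ decreases by more
    than $\phi_D$ does.
  \item If $r\in D\in\C$, then the segment $o_Dr$ lies in $U_r$. Indeed, for
    $q$ on this segment,
    \[
      \phi_{D_q}(r)\le\|r-q\|+\phi_{D_q}(q)\le\|r-q\|+\phi_D(q)
      =\phi_D(r)\le0 .
    \]
  \end{itemize}
  Let $T_r$ be the star formed by the segments $o_Dr$ with $r\in D\in\C$. For
  each blue point $b$ with $r\in D_b$, walk from $b$ towards $o_{D_b}$, and
  stop at the first point of $T_r$. Let $K_r$ be the union of $T_r$ and these
  walks. By the two facts, $K_r\subseteq U_r$. Walks with different owners
  are disjoint. If two walks with the same owner meet outside $T_r$, then
  they lie on the same ray and stop at the same point. Hence $K_r$ is a short
  tree, and it satisfies (i).
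\end{proof}

\subsection{Splitting the given instance}

The following lemma cuts a family of short trees, provided that two random
trees are unlikely to intersect. The number of lines is only logarithmic in
the number of vertices. The proof is in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
  There is a constant $c_0>0$ with the following property. Let
  $0<\delta\le1/12$ and $M\ge2$, and put $\eta=c_0\delta^5/\log^4M$. Let $\K$
  be a family of weighted short trees with at most $M$ vertices in all, and
  with total weight $W>0$. Suppose that
  \[
    \sum_{(K,K'):\ K\cap K'\neq\emptyset}w(K)\,w(K')\le\eta W^2 ,
  \]
  where the sum is over ordered pairs and includes $K=K'$. Then there are a
  set $X\subseteq\Reals^2$ and a partition
  $\K=\K_{\mathrm{in}}\cup\K_{\mathrm{out}}\cup\K_{\mathrm{bad}}$ such that:
  \begin{itemize}
  \item $X$ is a union of faces, of any dimension, of an arrangement of
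    $O(\delta^{-1}\log M)$ lines;
  \item the trees of $\K_{\mathrm{in}}$ lie in $X$, and those of
    $\K_{\mathrm{out}}$ are disjoint from $X$;
  \item $\K_{\mathrm{in}}$ and $\K_{\mathrm{out}}$ each weigh at most $2W/3$,
    and $\K_{\mathrm{bad}}$ weighs at most $\delta W$.
  \end{itemize}
\end{lemma}

A \emph{split} is a pair $(\G,X)$, where $\G$ is a family of
$O(\delta^{-6}\log^4n)$ ranges and $X$ is a union of faces of an arrangement
of $O(\delta^{-1}\log n)$ lines. The constants are those given by the next
proof. A split defines two subproblems. Their blue points are $B_1=B\cap X$
and $B_2=B\setminus X$. Both use the weight $w'$ that is zero on $\bigcup\G$
and agrees with $w$ elsewhere.

\begin{lemma}\label{lem:split}
  For every geometric instance and every $0<\delta\le1/12$, there is a split
  such that
  \begin{align*}
    \cost(\G)+\opt(B_1,w')+\opt(B_2,w')&\le(1+\delta)\,\opt(B,w),\\
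    \opt(B_i,w')&\le\tfrac34\,\opt(B,w)\qquad\text{for } i=1,2.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $\C$ be an optimal cover and let $W$ be its cost. We may assume that
  $W>0$. Take the trees of Lemma~\ref{lem:draw} for $\C$. They have at most
  $M=O(n^2)$ vertices. Let $\eta$ be as in Lemma~\ref{lem:cut}, and let
  $\theta=\eta\delta/(9c)$.

  Start with $\G=\emptyset$. As long as some range of $\C$ has weight more
  than $\theta W$ outside $\bigcup\G$, add it to $\G$. This stops with
  $|\G|\le1/\theta=O(\delta^{-6}\log^4n)$. Let $R'$ be the set of red points
  that are covered by $\C$ but not by $\G$. Its weight is $W'=W-\cost(\G)$.
  If $W'\le\delta W$, then $X=\emptyset$ has the required properties. So
  assume that $W'>\delta W$.

  Consider the trees $K_r$ with $r\in R'$, and give $K_r$ the weight $w_r$.
  Every range of $\C$ contains weight at most $\theta W$ from $R'$. In
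  particular, $w_r\le\theta W$ for $r\in R'$. By Lemma~\ref{lem:draw}(ii) and
  Lemma~\ref{lem:pairs}, the sum over ordered intersecting pairs is at most
  \[
    8c\,\theta WW'+\theta WW'\le\eta\delta WW'\le\eta W'^2 .
  \]
  So Lemma~\ref{lem:cut} applies. Let $X$ be the resulting set, and let
  $W_{\mathrm{in}}$, $W_{\mathrm{out}}$ and $W_{\mathrm{bad}}$ be the weights
  of the three classes of trees. These weights sum to $W'$.

  The ranges $D_b$ with $b\in B_1$ cover $B_1$. If one of them contains
  $r\in R'$, then $K_r$ meets $X$, by Lemma~\ref{lem:draw}(i). Hence
  $\opt(B_1,w')\le W_{\mathrm{in}}+W_{\mathrm{bad}}$. In the same way,
  $\opt(B_2,w')\le W_{\mathrm{out}}+W_{\mathrm{bad}}$. Each of these bounds
  is at most $(2/3+\delta)W'\le3W/4$, and their sum is at most $W'+\delta W$.
\end{proof}

\subsubsection{The algorithm}

The algorithm is recursive, and has a depth parameter $h$. If $h=0$, it takes
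a range of least weight for each blue point. If $h>0$, it tries every split.
For each split it solves the two subproblems with parameter $h-1$, and
combines the two covers with $\G$. It returns the cheapest cover found in
this way.

\begin{theorem}\label{thm:qptas}
  Given a geometric instance with arbitrary nonnegative weights, and
  $0<\eps\le1$, one can compute a cover of cost at most $(1+\eps)\opt$ in
  deterministic time $n^{(\log n/\eps)^{O(1)}}$.
\end{theorem}

\begin{proof}
  We show by induction that with parameter $h$ the cost is at most
  \[
    \bigl((1+\delta)^h+(3/4)^h|B|\bigr)\,\opt(B,w).
  \]
  For $h=0$, each of the at most $|B|$ chosen ranges has weight at most
  $\opt(B,w)$. For $h>0$, the split of Lemma~\ref{lem:split} gives a cover of
  cost at most
  \[
    \cost(\G)+\sum_{i=1,2}
      \bigl((1+\delta)^{h-1}+(3/4)^{h-1}|B_i|\bigr)\,\opt(B_i,w').
  \]
  The two inequalities of that lemma, together with $|B_1|+|B_2|=|B|$,
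  complete the induction. Take $h=\lceil\log_{4/3}(2n/\eps)\rceil$ and
  $\delta=\eps/(12h)$. Then $(1+\delta)^h\le1+\eps/2$ and
  $(3/4)^h|B|\le\eps/2$.

  As for the running time, only $B\cap X$ matters, and not $X$ itself. A line
  can divide $B$ into the points on it and on its two sides in $O(n^2)$ ways,
  and these can be listed in polynomial time. Once $q$ such divisions are
  fixed, the blue points fall into $O(q^2)$ faces. So there are
  $n^{O(q)}2^{O(q^2)}$ candidates for $B\cap X$, where
  $q=O(\delta^{-1}\log n)$. There are $n^{O(\delta^{-6}\log^4n)}$ candidates
  for $\G$. The recursion has depth $h$, and the bound follows.
\end{proof}

\section{Generalizations and Applications}\label{sec:apps}

\subsection{Sparse families of shapes}

A family of connected regions in the plane is \emph{non-piercing} if the
difference of any two of them is connected. Raman and Ray~\cite{RR} proved
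the following for any two such families $\mathcal{A}$ and $\mathcal{A}'$.
There is a planar graph on $\mathcal{A}$ in which, for each member of
$\mathcal{A}'$, the regions that meet it induce a connected subgraph. Such a
graph contains every Delaunay edge. The statement applies to all subfamilies,
and also with the two families exchanged. So the system whose elements are
the regions of $\mathcal{A}$, and whose ranges are given by intersection with
the regions of $\mathcal{A}'$, is $3$-sparse, and so is its dual.

Points can be treated as tiny disks. Pseudo-disks are non-piercing, and
homothets of a convex body become pseudo-disks after a perturbation that
preserves the incidences. For halfspaces in $\Reals^3$, sparsity of the
system and of its dual is the case $k=2$ of the $O(nk^2)$ bounds of Clarkson
and Shor~\cite{CS} on $({\le}k)$-sets and $({\le}k)$-levels.

\paragraph{Applications.}
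Theorem~\ref{thm:log} thus gives a ratio of $O(\log\opt)$, or $O(\log n)$
with weights, for each of the following problems.
\begin{itemize}
\item Red-blue cover of points by disks, squares, pseudo-disks, non-piercing
  regions, or halfspaces in $\Reals^3$.
\item Red-blue \emph{hitting set} \cite{MNP2} for the same shapes. Here one
  selects points that stab all the blue shapes and few of the red ones.
\item Red-blue domination in disk graphs and pseudo-disk graphs. Here one
  selects vertices that dominate all the blue vertices and few of the red
  ones.
\end{itemize}
Red-blue hitting set for disks also has a QPTAS. Map the disk with center $o$
and radius $\rho$ to the point $(o,|o|^2-\rho^2)\in\Reals^3$, and map a point
$p$ to the halfspace below the graph of $u\mapsto2\langle u,p\rangle-|p|^2$.
This preserves incidences and yields an instance of kind (L).

\subsection{Prices and penalties}

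Suppose that each range also has a price, and that each blue point may be
left uncovered for a penalty. With zero prices, and unit weights and
penalties, this is \emph{positive-negative partial set cover} \cite{Mie}: one
looks for the union of ranges that misclassifies the fewest points.

To model a price, add a new red point of that weight to the range. To model
the penalty of $b$, add a new range, as in \cite{Mie}, consisting of $b$ and
a new red point whose weight is the penalty. A new red point has degree at
most one in every Delaunay graph. A new range has degree at most one in every
Delaunay graph of the dual system. No new edges appear between old vertices.
So both systems remain $c$-sparse, and Theorem~\ref{thm:log} applies to these
problems as well.

\begin{remark}
  Some assumption like sparsity is needed for an approximation scheme. Take a
  set cover instance with $m$ elements and $m'$ sets. Represent element $i$
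  by the blue point $(-i,\,i-m-1)$, and set $j$ by the red point
  $(j,\,m'+1-j)$. For each incidence, add the axis-parallel rectangle that
  has the two points as corners. It contains no other point, so red-blue
  cover by these rectangles is the given set cover problem. The same can be
  done with halfspaces in $\Reals^4$, using points on the moment curve. Both
  cases are therefore NP-hard to approximate within $o(\log n)$ \cite{DS14}.
\end{remark}

\section{Conclusions}

For disks and squares of arbitrary sizes, red-blue set cover has a
logarithmic approximation in polynomial time and a $(1+\eps)$ approximation
in quasi-polynomial time. Both results rest on the fact that a sparse set
system limits the ways in which ranges can share red points.

The main remaining question is whether a constant ratio, or even a PTAS, is
possible in polynomial time. By Theorem~\ref{thm:gap}, this would need a
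stronger lower bound than our LP. We also do not know whether the
approximation scheme extends to pseudo-disks, for which we have no analogue
of Lemma~\ref{lem:draw}.

\appendix

\section{A cutting lemma for short trees}\label{app:cut}

Here we prove Lemma~\ref{lem:cut}. As in \cite{AHW}, we take a random sample
of the objects, decompose the space between them, and apply a planar
separator. The decomposition may have many cells, but its dual graph has few
independent cycles, and this is enough.

Rotate the plane so that distinct vertices of the trees have distinct
$x$-coordinates; in particular, no edge is vertical. Fix an open box that
contains all the trees.

\paragraph{The sample.}
Let $s=\lceil a\,\delta^{-2}\log^2M\rceil$, where $a$ is a large constant.
Choose $c_0$ so small that $\eta\le\delta/(100s^2)$. Draw $s$ trees
independently, with probabilities proportional to their weights. We claim
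that, with positive probability, the following all hold.
\begin{itemize}
\item[(a)] The sampled trees are pairwise disjoint.
\item[(b)] The trees that meet a sampled tree weigh at most $\delta W/2$.
\item[(c)] Every open vertical segment that avoids the sampled trees meets
  trees of total weight at most $\alpha W$, where $\alpha=O((\log M)/s)$.
\end{itemize}
Two draws intersect with probability at most $\eta$. So (a) fails with
probability at most $s^2\eta\le1/100$. The expected weight in (b) is at most
$s\eta W$, so (b) fails with probability at most $1/50$, by Markov's
inequality. For (c), the vertices and crossings of the edges divide the plane
into $O(M^2)$ vertical slabs and lines, in each of which the vertical order
of the edges is fixed. Hence open vertical segments meet only $O(M^4)$
distinct subfamilies of $\K$. The sample misses a fixed subfamily of weight
more than $\alpha W$ with probability at most $e^{-\alpha s}$. For a suitable
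constant in $\alpha$, independent of $a$, the union bound shows that (c)
fails with probability at most $1/10$. Fix a sample satisfying (a)--(c).

\paragraph{The decomposition.}
Remove the sampled trees from the box, and draw a vertical line through each
vertex of each tree of $\K$. The components of these lines within the
remaining open set are the \emph{walls}. They cut that set into \emph{cells},
which are open trapezoids or triangles. Each wall has one cell on either
side. The interior of a vertical side of a cell can meet a sampled tree only
at a vertex, and each line passes through only one vertex. So a cell has at
most four walls.

Let $\Gamma$ be the multigraph that has a node for each cell and an edge for
each wall. Draw it in the plane, so that it avoids the sampled trees and each
edge crosses its own wall once and meets no other wall. Consider a bounded
face of $\Gamma$, and an edge on its boundary. One half of the corresponding
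wall lies in this face. That half cannot end on the boundary of the box,
which lies in the unbounded face. So it ends on a sampled tree, and this
whole tree lies in the face. It follows that $\Gamma$ has at most $s$ bounded
faces, that is, its cycle space has dimension at most $s$.

This dimension does not increase under taking minors, and it equals $(g-1)^2$
for the $g\times g$ grid. A planar graph with no $g\times g$ grid minor has
treewidth at most $6g-5$ \cite{RST}. Hence $\Gamma$ has treewidth
$O(\sqrt s)$.

\paragraph{The separator.}
The root of a tree of $\K$ lies either on a sampled tree or on a wall. In the
second case, place the weight of the tree on the cell to the right of that
wall. By the treewidth bound, there is a set $Y$ of $O(\sqrt s)$ cells such
that each component of $\Gamma-Y$ has weight at most $W/2$. Divide these
components into two groups, each of weight at most $2W/3$. Let $X$ be the
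union of the closures of the cells in the first group.

Let $\K_{\mathrm{bad}}$ consist of the trees that meet a sampled tree or a
wall of a cell of $Y$. By (b) and (c), their weight is at most
\[
  \delta W/2+4|Y|\,\alpha W
  =\delta W/2+O\bigl(W\log M/\sqrt s\bigr)\le\delta W ,
\]
if $a$ is large enough. The boundary $\partial X$ consists of walls of cells
of $Y$, parts of sampled trees, and parts of the boundary of the box. So a
tree that is not bad avoids $\partial X$, and it is either contained in $X$
or disjoint from $X$. This defines $\K_{\mathrm{in}}$ and
$\K_{\mathrm{out}}$. The root of such a tree lies on a wall whose two cells
are in the same component of $\Gamma-Y$, and the root is in $X$ exactly when
this component is in the first group. Hence $\K_{\mathrm{in}}$ and
$\K_{\mathrm{out}}$ each weigh at most $2W/3$.

\paragraph{The number of lines.}
Consider the plane graph formed by the walls, the sampled trees and the
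boundary of the box. The edges that lie in $\partial X$ form a subgraph in
which every degree is even, since they separate the faces inside $X$ from the
faces outside. Let $e$ be an edge of this subgraph that lies on a sampled
tree $K$. Let $A$ be the vertex set of the component of $K-e$ that does not
contain the root. An even number of edges of $\partial X$ have exactly one
end in $A$, and $e$ is the only such edge on $K$. By (a), any other such edge
is a wall. Thus $e$ lies on the path in $K$ from the root to an endpoint of a
wall in $\partial X$.

There are at most $4|Y|$ walls in $\partial X$. Each has two endpoints, and
each of the resulting paths consists of at most two segments. So $\partial X$
is covered by at most $20|Y|+4=O(\delta^{-1}\log M)$ lines. Each
two-dimensional face of their arrangement lies inside $X$ or outside it.
Since $X$ is the closure of its interior, it is a union of faces of this
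arrangement. This proves Lemma~\ref{lem:cut}. \qed

\end{document}
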